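\documentclass[reqno,oneside]{amsart}

\usepackage[a4paper, hmargin={3.5cm, 3.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FF}{\mathrm F_{4(-20)}}
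\newcommand{\WA}{\mathrm{WA}}
\newcommand{\WH}{\mathrm{WH}}
\numberwithin{equation}{section}

\begin{document}

\title[The weak Haagerup property and two-sided averages]{The weak Haagerup property for simple Lie groups via two-sided averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Knudby proved that the connected simple Lie groups with the weak Haagerup property are exactly those of real rank at most one. Their proof rests on the estimates behind the failure of the Approximation Property in higher rank.

We replace these estimates by an elementary inequality, obtained by averaging a multiplier over one unipotent element from the left and over another from the right. It applies to all groups of higher rank at once, whatever their center. We also give a short proof that the weak Haagerup and weak amenability constants of a connected simple Lie group agree.

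The same inequality shows that $\R^d\rtimes\SL(2,\R)$ fails the weak Haagerup property for every $d\geq2$, which answers a question of Haagerup and Knudby.
\end{abstract}
\maketitle

\section{Introduction}

On an amenable group, the constant function $1$ is a limit of compactly supported positive definite functions. Cowling and Haagerup \cite{CH} relaxed positive definiteness to a uniform bound in the space $B_2(G)$ of Herz--Schur multipliers (see Section~\ref{sec:prelim}). Knudby \cite{K-WH} went on to relax the condition on the supports.

\begin{defi}[\cite{CH}, \cite{K-WH}]
For a locally compact group $G$, let $\Lambda_\WH(G)$ be the infimum of the numbers $C$ for which some net $(u_i)$ in $B_2(G)\cap C_0(G)$ satisfies
\[
\sup_i\|u_i\|_{B_2}\leq C,\qquad u_i\to1\ \text{ uniformly on compact sets}.
\]
Define $\Lambda_\WA(G)$ in the same way with $C_c(G)$ in place of $C_0(G)$. The group has the \emph{weak Haagerup property} if $\Lambda_\WH(G)<\infty$, and it is \emph{weakly amenable} if $\Lambda_\WA(G)<\infty$.
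\end{defi}

Haagerup and Knudby \cite{HK} determined $\Lambda_\WH(G)$ for all connected simple Lie groups. The purpose of this paper is to give a simpler proof of their results. Its core is the following inequality.

\begin{thmA}\label{thm:A}
Let $G$ be a connected simple Lie group of real rank at least two. There are $a,b\in G$ and an integer $m\geq1$ such that
\begin{equation}\label{eq:main}
\Bigl|\frac1{n^2}\sum_{i,j=1}^n u(a^ib^j)\Bigr|\leq 2\sqrt{\frac mn}\;\|u\|_{B_2}
\end{equation}
for all $u\in B_2(G)\cap C_0(G)$ and all $n\geq1$.
\end{thmA}

By \eqref{eq:main}, a bounded net in $B_2(G)\cap C_0(G)$ cannot converge to $1$, even pointwise. This covers $\SL(3,\R)$, $\Sp(2,\R)$ and the universal cover of $\Sp(2,\R)$, which make up \cite[Theorem~A]{HK}. Since groups of real rank at most one are known to be weakly amenable, we recover the main theorem of \cite{HK}.

\begin{thmA}[\cite{HK}]\label{thm:B}
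Among connected simple Lie groups, those with the weak Haagerup property are precisely those of real rank zero or one.
\end{thmA}

In \cite{HK} the higher rank case is reduced to the three groups just named. These are then handled with the theorems of Haagerup and de~Laat \cite{HL1}, \cite{HL2}, which follow Lafforgue and de~la~Salle \cite{LS} and require estimates for spherical functions of compact Gelfand pairs. Our proof uses no maximal compact subgroup and no case distinction. The elements $a$ and $b$ normalize a vector subgroup $V$, and on $V$ the function $n^{-2}\sum u(a^i\,\cdot\,b^j)$ is the Fourier transform of a measure. The left average makes this measure small on one half of $\widehat V\setminus\{0\}$, and the right average makes it small on the other half. Each estimate takes place in a solvable group, where multipliers are coefficients of unitary representations. The two estimates can be combined because left and right translations commute.

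Several ingredients have a history. Restricting multipliers to amenable subgroups is the method of Haagerup \cite{Haa}, also used by Dorofaeff \cite{Dor}. Moving a spectral measure on $\widehat V$ by two unipotent elements is the classical approach to relative property~(T); see Burger \cite{Bur} and \cite[Sections~1.4 and~4.2]{BHV}, and Dumas and Vergara \cite{DV} for complex measures attached to uniformly bounded representations. The closest short argument known to us is Ozawa's obstruction to weak amenability \cite{Oz}, applied to Lie groups by Knudby \cite{K-sc}. It also restricts multipliers to a normal amenable subgroup, but it needs an approximate identity of optimal norm, from which it extracts an invariant mean. The two-sided average dispenses with both steps, and we have not seen it used for this purpose before.

We next turn to the constants.

\begin{thmA}[\cite{HK}]\label{thm:C}
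If $G$ is a connected simple Lie group, then $\Lambda_\WH(G)=\Lambda_\WA(G)$.
\end{thmA}

The proof in \cite{HK} extends the explicit integral inequalities of \cite{CH} to functions without compact support. We show instead that, in the relevant groups, a bi-invariant multiplier vanishing at infinity is a norm limit of compactly supported ones. The values of the constants then play no role. As in \cite{HK}, a theorem of Knudby \cite{K-fourier} on parabolic subgroups is involved, and we include a direct proof of the case we need.

Finally, let $\SL(2,\R)$ act on $\R^d$ by its irreducible representation of dimension $d$.

\begin{thmA}\label{thm:D}
For every $d\geq2$, the group $\R^d\rtimes\SL(2,\R)$ fails the weak Haagerup property.
\end{thmA}

The case $d=2$ is \cite[Theorem~D]{HK}, and the case $d\geq3$ is posed as a question in the last remark of that paper.

\section{Preliminaries}\label{sec:prelim}

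Let $G$ be a locally compact group. The \emph{Fourier--Stieltjes algebra} $B(G)$ consists of the coefficients $\la\pi(\cdot)\xi,\eta\ra$ of continuous unitary representations. It is a Banach algebra, and the norm of a function is the least possible value of $\|\xi\|\|\eta\|$. The \emph{Fourier algebra} $A(G)$ is the closure of $B(G)\cap C_c(G)$ in $B(G)$, and it is also the set of coefficients of the left regular representation \cite{Eym}.

A function $u$ on $G$ is a \emph{Herz--Schur multiplier} if
\[
u(y^{-1}x)=\la\Phi(x),\Psi(y)\ra,\qquad x,y\in G,
\]
for some bounded continuous maps $\Phi,\Psi$ from $G$ to a Hilbert space. Its norm $\|u\|_{B_2}$ is the infimum of $\|\Phi\|_\infty\|\Psi\|_\infty$ (see \cite{BF} for equivalent descriptions). It is immediate that $\|u\|_\infty\leq\|u\|_{B_2}$. It is also immediate that the norm does not increase when $u$ is composed with a continuous homomorphism, translated on either side, or averaged over a compact set of translates. We use the following standard fact; see \cite[Section~1]{dCH}, or \cite[Section~2]{Oz} for a proof in a few lines:
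\begin{equation}\label{eq:amenable}
B_2(L)=B(L)\ \text{ isometrically when $L$ is amenable.}
\end{equation}

By a \emph{vector subgroup} of $G$ we mean a closed subgroup $V$ isomorphic to some $\R^d$. An element $g$ normalizing $V$ acts on the dual group $\widehat V$ by $(g\chi)(v)=\chi(g^{-1}vg)$. If $\pi$ is a unitary representation of $G$, then $\pi(v)=\int\chi(v)\,dE(\chi)$ for a unique projection-valued measure $E$ on $\widehat V$ \cite[Theorem~D.3.1]{BHV}, and uniqueness gives
\begin{equation}\label{eq:cov}
\pi(g)E(S)\pi(g)^{-1}=E(gS).
\end{equation}
In view of \eqref{eq:amenable}, each $u\in B_2(G)$ determines a unique complex measure $\mu_u$ on $\widehat V$ with
\[
u(v)=\int_{\widehat V}\chi(v)\,d\mu_u(\chi),\qquad v\in V.
\]
By dominated convergence, $\mu_u(\{0\})$ is the limit of the averages of $u$ over large balls in $V$. Hence
\begin{equation}\label{eq:atom}
\mu_u(\{0\})=0\quad\text{if }u\in B_2(G)\cap C_0(G).
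\end{equation}

A connected simple Lie group of real rank one is locally isomorphic to $\SO_0(1,d)$, $\SU(1,d)$ or $\Sp(1,d)$ for some $d\geq2$, or to $\FF$. Like \cite{HK}, we take the following earlier result as known. It is not used for Theorems~\ref{thm:A} and~\ref{thm:D}.

\begin{thm}[\cite{Cow}, \cite{dCH}, \cite{CH}, \cite{Han}]\label{thm:WA}
Every connected simple Lie group $G$ of real rank one is weakly amenable. If $G$ is locally isomorphic to $\SO_0(1,d)$ or $\SU(1,d)$, then $\Lambda_\WA(G)=1$.
\end{thm}

\section{Simple Lie groups of higher real rank}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{One-sided and two-sided averages}

\begin{lem}\label{lem:one}
Let $V$ be a vector subgroup of $G$, and let $g\in G$ normalize $V$. Let $S\subseteq\widehat V$ be a Borel set such that, for each $\chi\in\widehat V$, at most $m$ integers $j$ satisfy $g^j\chi\in S$. Given $u\in B_2(G)$, let $w$ be either of the functions
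\[
x\mapsto\frac1n\sum_{j=1}^n u(xg^j),\qquad x\mapsto\frac1n\sum_{j=1}^n u(g^jx).
\]
Then $|\mu_w(S)|\leq\sqrt{m/n}\,\|u\|_{B_2}$.
\end{lem}

\begin{proof}
Let $\Z$ act on $V$ through conjugation by $g$. The group $V\rtimes\Z$ is solvable, and $(v,j)\mapsto vg^j$ is a continuous homomorphism from it to $G$. By \eqref{eq:amenable}, the pull-back of $u$ has the form $\la\pi(\cdot)\xi,\eta\ra$, where $\pi$ is a unitary representation of $V\rtimes\Z$ and $\|\xi\|\|\eta\|\leq\|u\|_{B_2}$. Let $E$ be the spectral measure of $\pi|_V$, and let $U$ be the image under $\pi$ of $1\in\Z$. Then
\[
u(vg^j)=\la\pi(v)U^j\xi,\eta\ra,\qquad u(g^jv)=\la\pi(v)\xi,U^{-j}\eta\ra .
\]
So, in the two respective cases, $\mu_w(S)$ equals
\[
\frac1n\sum_{j=1}^n\la E(S)U^j\xi,\eta\ra\qquad\text{or}\qquad\frac1n\sum_{j=1}^n\la\xi,E(S)U^{-j}\eta\ra .
\]
No point lies in more than $m$ of the sets $g^{-j}S$. Hence \eqref{eq:cov} gives, for every vector $\zeta$,
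\[
\sum_{j\in\Z}\|E(S)U^j\zeta\|^2=\sum_{j\in\Z}\|E(g^{-j}S)\zeta\|^2\leq m\|\zeta\|^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:two}
Let $G$ be a Lie group whose Lie algebra contains an $\mf{sl}_2$-triple $(X_+,H,X_-)$ and an abelian subalgebra $\mf v$ which is an irreducible module of dimension $m+1\geq2$ for the triple. Suppose that $\exp$ maps $\mf v$ isomorphically onto a vector subgroup $V$. Then \eqref{eq:main} holds for all $u\in B_2(G)\cap C_0(G)$ and $n\geq1$, with $a=\exp(3X_+)$ and $b=\exp(3X_-)$.
\end{prop}

\begin{proof}
The module $\widehat V=\mf v^*$ is irreducible of dimension $m+1$. We may therefore identify it with the real homogeneous polynomials $q(x,y)$ of degree $m$, where $X_+$ acts as $y\partial_x$ and $X_-$ as $x\partial_y$. Thus
\[
(a^jq)(x,y)=q(x+3jy,y),\qquad (b^jq)(x,y)=q(x,y+3jx).
\]
Partition $\widehat V\setminus\{0\}$ into the sets
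\[
S=\{q\neq0 : |q(0,1)|\leq|q(1,0)|\},\qquad T=\{q : |q(1,0)|<|q(0,1)|\}.
\]
If $a^jq\in S$, then $|q(3j,1)|\leq|q(1,0)|$. Here $q(t,1)$ is a nonzero polynomial of degree at most $m$, and $q(1,0)$ is its coefficient of $t^m$. If this coefficient vanishes, then $3j$ is a root. Otherwise $\prod_k|3j-r_k|\leq1$, where $r_1,\dots,r_m$ are the complex roots. In both cases $3j$ is within distance $1$ of a root, so for given $q$ there are at most $m$ such $j$. Exchanging $x$ and $y$, we see that at most $m$ integers $j$ satisfy $b^jq\in T$.

Now put
\[
w(g)=\frac1{n^2}\sum_{i,j=1}^n u(a^igb^j),\qquad g\in G.
\]
This is the left average over $a,\dots,a^n$ of the multiplier $\frac1n\sum_j u(\,\cdot\,b^j)$. It is also the right average over $b,\dots,b^n$ of the multiplier $\frac1n\sum_i u(a^i\,\cdot\,)$. Both multipliers have norm at most $\|u\|_{B_2}$. Lemma~\ref{lem:one}, applied to the first with $(a,S)$ and to the second with $(b,T)$, bounds each of $|\mu_w(S)|$ and $|\mu_w(T)|$ by $\sqrt{m/n}\,\|u\|_{B_2}$. As $w\in C_0(G)$, \eqref{eq:atom} gives $w(e)=\mu_w(S)+\mu_w(T)$, and \eqref{eq:main} follows.
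\end{proof}

\subsection{The general case}

It remains to find the subalgebra $\mf v$. Its existence is classical (compare \cite{Dor}), and it can be read off from the highest root.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The restricted root system of the Lie algebra $\mf g$ of $G$ is irreducible of rank at least two. Fix a set of simple roots. There is a highest root $\beta$, whose coefficient at each simple root is positive and is the largest among all roots \cite[Chapter~VI, \S1.8]{Bou}. Since $\la\beta,\beta\ra>0$, some simple root $\alpha$ has $\la\beta,\alpha\ra>0$. Choose an $\mf{sl}_2$-triple with $X_\pm\in\mf g_{\pm\alpha}$ and $H$ the coroot of $\alpha$ \cite[Proposition~6.52]{Kna}. A nonzero $Y\in\mf g_\beta$ is killed by $\ad X_+$ and has weight $m=\beta(H)\geq1$. It therefore generates an irreducible module $\mf v\subseteq\bigoplus_k\mf g_{\beta-k\alpha}$ of dimension $m+1$.

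Pick a simple root $\gamma\neq\alpha$, and grade $\mf g$ by the coefficient of $\gamma$. The degrees lie between $-c$ and $c$, where $c\geq1$ is the coefficient of $\gamma$ in $\beta$, and $\mf v$ has degree $c$. Hence $\mf v$ is abelian and $(\ad Z)^3=0$ for $Z\in\mf v$. Consequently
\[
\ad Z=D-\tfrac12D^2,\qquad\text{where } D=\Ad(\exp Z)-1 .
\]
Since $\ad$ is injective, this shows that the homomorphism $\exp\colon\mf v\to G$ is injective and proper. So it is an isomorphism onto a vector subgroup, and Proposition~\ref{prop:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the real rank is at least two, and that a net in $B_2(G)\cap C_0(G)$ with norms at most $C$ converges to $1$. Passing to the limit in \eqref{eq:main} gives $1\leq2C\sqrt{m/n}$ for every $n$, which is impossible. A group of real rank zero is compact, and a group of real rank one is weakly amenable by Theorem~\ref{thm:WA}. Both have the weak Haagerup property.
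\end{proof}

\section{Simple Lie groups of real rank one}

We now prove Theorem~\ref{thm:C}. Until the final proof, $G$ is a connected Lie group locally isomorphic to $\Sp(1,d)$, $d\geq2$, or to $\FF$.

\subsection{Preparations}

Such a group has finite center, so in the Iwasawa decomposition $G=KAN$ the group $K$ is compact. Let $M$ be the centralizer of $A$ in $K$. The group $P=MAN$ is amenable. The Lie algebra of $N$ is $\mf g_\alpha\oplus\mf z$ with $\mf z=\mf g_{2\alpha}\neq0$. The vector subgroup $\exp\mf z$ is central in $N$ and normal in $P$, and $A$ acts on its dual $\mf z^*$ by dilations. For every nonzero $\lambda\in\mf z^*$:
\begin{enumerate}
\item[(a)] the orbit map $MA\to\mf z^*$, $s\mapsto s\lambda$, is a submersion;
\item[(b)] the form $\lambda([\,\cdot\,,\cdot\,])$ on $\mf g_\alpha$ is nondegenerate.
\end{enumerate}
Indeed, write $\lambda=\kappa(X,\cdot\,)$, where $\kappa$ is the Killing form and $X\in\mf g_{-2\alpha}$. Then $X$ is the lowering element of an $\mf{sl}_2$-triple for which $\mf g_{k\alpha}$ has weight $k$. So $\ad X$ maps $\mf g_0=\mf m\oplus\mf a$ onto $\mf g_{-2\alpha}$, which gives (a). It also maps $\mf g_\alpha$ bijectively onto $\mf g_{-\alpha}$, which gives (b).

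The next lemma is a case of \cite[Theorem~3]{K-fourier}.

\begin{lem}[\cite{K-fourier}]\label{lem:P}
Every $f\in B(P)\cap C_0(P)$ belongs to $A(P)$.
\end{lem}

\begin{proof}
Write $f$ as a coefficient of a representation $\pi$ on a separable space $\mc H$, and let $E$ be the spectral measure of $\pi|_{\exp\mf z}$ on $\mf z^*$. The range of $E(\{0\})$ is $P$-invariant. Its contribution to $f(p)$ is the mean of $f$ over the coset $p\exp\mf z$, which is zero. We may thus assume that $E(\{0\})=0$.

Let $S\subseteq\mf z^*\setminus\{0\}$ be a Lebesgue null Borel set. By (a), for each $\lambda$ the set $\{s\in MA:\lambda\in sS\}$ is Haar null. By \eqref{eq:cov} and Fubini's theorem,
\[
\int_{MA}\|E(S)\pi(s)^{-1}\xi\|^2\,ds=\int_{MA}\|E(sS)\xi\|^2\,ds=0,\qquad\xi\in\mc H.
\]
The integrand is continuous, so $E(S)=0$. Since $\pi(N)$ commutes with $E$, we can therefore decompose $\pi|_N=\int^\oplus\pi_\lambda\,d\lambda$ with respect to Lebesgue measure on $\mf z^*$, where $\pi_\lambda(\exp Z)=e^{i\lambda(Z)}$ for $Z\in\mf z$.

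By (b) and the Stone--von Neumann theorem, $\pi_\lambda$ is a multiple of a Schr\"odinger representation. The orthogonality relations for the latter (see \cite[Chapter~1]{Fol}) give
\[
\int_{\mf g_\alpha}|\la\pi_\lambda(\exp Y)\zeta,\zeta'\ra|^2\,dY\leq\frac{c}{|\Pf(\lambda)|}\,\|\zeta\|^2\|\zeta'\|^2,
\]
where $c$ is a constant and $\Pf(\lambda)\neq0$ is the Pfaffian of the form in (b).

Consider a vector $\xi=(\xi_\lambda)$ for which $\|\xi_\lambda\|$ is bounded and vanishes outside a compact set $\Omega\subseteq\mf z^*\setminus\{0\}$. Such vectors form a dense subspace of $\mc H$. Plancherel's theorem on $\mf z$ gives, for every $\eta\in\mc H$,
\[
\int_N|\la\pi(x)\xi,\eta\ra|^2\,dx=c'\int_{\mf z^*}\int_{\mf g_\alpha}|\la\pi_\lambda(\exp Y)\xi_\lambda,\eta_\lambda\ra|^2\,dY\,d\lambda\leq C_\xi\|\eta\|^2 .
\]
Taking $\eta=\pi(s)^{-1}\xi$, we see that $\int_N|\la\pi(sx)\xi,\xi\ra|^2\,dx$ is bounded in $s\in MA$. It vanishes unless $s\Omega$ meets $\Omega$, and this confines $s$ to a compact set. As $ds\,dx$ is a left Haar measure on $P$, the positive definite function $\la\pi(\cdot)\xi,\xi\ra$ is square integrable. By Godement's theorem \cite[13.8.6]{Dix}, every continuous square integrable positive definite function is a coefficient of the regular representation. Polarization and density now put all coefficients of $\pi$ in $A(P)$.
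\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{prop}\label{prop:approx}
Every $K$-bi-invariant $u\in B_2(G)\cap C_0(G)$ lies in the norm closure of $B_2(G)\cap C_c(G)$.
\end{prop}

\begin{proof}
We first recall from \cite[Proposition~1.6]{CH} that every $K$-bi-invariant $w\in B_2(G)$ satisfies
\begin{equation}\label{eq:restrict}
\|w\|_{B_2(G)}\leq\|w|_P\|_{B(P)} .
\end{equation}
To see this, write $w|_P=\la\pi(\cdot)\xi,\eta\ra$, and let $p(x)\in AN$ be determined by $x\in p(x)K$. Then $w(y^{-1}x)=\la\pi(p(x))\xi,\pi(p(y))\eta\ra$.

By Theorem~\ref{thm:WA}, some bounded net $(v_i)$ in $B_2(G)\cap C_c(G)$ tends to $1$ uniformly on compact sets. After averaging over $K\times K$, it is $K$-bi-invariant. We smooth it in the usual way. Fix a left $K$-invariant probability density $h\in C_c(G)$ and put $w_i=h*v_i$. The net $(w_i)$ is again bounded, compactly supported and $K$-bi-invariant.

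On a given compact set $\Omega$ we have $w_i-1=h*r_i$, where $r_i$ equals $v_i-1$ on $(\supp h)^{-1}\Omega$ and $0$ elsewhere. The function $h*r_i$ is a coefficient of the regular representation of $G$, of norm at most $\|h\|_2\|\check r_i\|_2$, where $\check r_i(x)=r_i(x^{-1})$. This tends to $0$. Therefore
\[
\|(w_i-1)|_P\,f\|_{B(P)}\to0
\]
for all $f\in B(P)\cap C_c(P)$. By \eqref{eq:amenable} the net $(w_i|_P)$ is bounded in $B(P)$, so the same holds for all $f\in A(P)$. By \eqref{eq:amenable} and Lemma~\ref{lem:P} we may take $f=u|_P$. Then \eqref{eq:restrict} gives $\|w_iu-u\|_{B_2(G)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We always have $1\leq\Lambda_\WH(G)\leq\Lambda_\WA(G)$. In real rank at least two, both constants are infinite by Theorem~\ref{thm:B}. If $G$ is compact, or locally isomorphic to $\SO_0(1,d)$ or $\SU(1,d)$, both equal $1$ (Theorem~\ref{thm:WA}).

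For the remaining groups, let $(u_i)$ be a net in $B_2(G)\cap C_0(G)$ with norms at most $C$ which tends to $1$ uniformly on compact sets. Averaging over $K\times K$ preserves these properties. By Proposition~\ref{prop:approx}, each averaged $u_i$ can be approximated arbitrarily well in $B_2(G)$, and hence uniformly, by compactly supported multipliers. So $\Lambda_\WA(G)\leq C$, and therefore $\Lambda_\WA(G)\leq\Lambda_\WH(G)$.
\end{proof}

\section{Further groups without the weak Haagerup property}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The group $\R^d\rtimes\SL(2,\R)$ satisfies the hypotheses of Proposition~\ref{prop:two} with $V=\R^d$ and $m=d-1$. As in the proof of Theorem~\ref{thm:B}, the inequality \eqref{eq:main} excludes the weak Haagerup property.
\end{proof}

\begin{rem}
For groups with finite center, Theorem~\ref{thm:A} also recovers the failure of the Approximation Property in higher rank, due to \cite{LS} and \cite{HL1}. That property asks for a net in $B_2(G)\cap C_c(G)$ converging to $1$ against every functional in $Q(G)$, the norm closure of $L^1(G)$ in $B_2(G)^*$.

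Let $G$ be as in Theorem~\ref{thm:A}, with finite center. Herz--Schur multipliers are weakly almost periodic, so by a theorem of Veech \cite{Vee} each $u\in B_2(G)$ has a limit $\ell(u)$ at infinity (see \cite[Section~6]{HKL}). Fix a probability density $h\in C_c(G)$. Applying \eqref{eq:main} to the left translates of $u-\ell(u)$ gives
\[
\Bigl|\frac1{n^2}\sum_{i,j=1}^n\int_G h(x)\,u(xa^ib^j)\,dx-\ell(u)\Bigr|\leq4\sqrt{\frac mn}\;\|u\|_{B_2}.
\]
Hence $\ell\in Q(G)$. Since $\ell(1)=1$ and $\ell$ vanishes on $B_2(G)\cap C_c(G)$, no such net exists.
\end{rem}

\end{document}
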